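\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\uE}{u^E}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\title[Sharp vanishing viscosity limit in a porous medium]{The sharp threshold for the vanishing viscosity limit in a planar porous medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the planar Navier--Stokes equations with small viscosity $\nu$ and no-slip conditions on $N$ obstacles of size $\ep$. For lattices of obstacles and any bounded local Reynolds number $\ep/\nu$, we show that the solutions converge to a given nondegenerate Euler flow in the full plane if and only if the total drag $N\nu/\Lambda$ tends to zero. Here $\Lambda$ is the logarithmic factor of Lamb's drag law. We bound the error from above and from below. The upper bound holds for arbitrary separated obstacles, and it allows the Reynolds number to grow logarithmically. At the threshold, we derive the Euler--Brinkman equations with Lamb's coefficient. The main tool is an estimate that compares the mean velocities of a time-dependent flow on concentric discs without logarithmic loss.
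\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is a slightly viscous, incompressible fluid that moves in the plane among many small obstacles, to which it adheres. We ask when both the viscosity and the obstacles can be ignored, and what replaces the Euler equations when they cannot.

For a fixed boundary, convergence of Navier--Stokes flows to Euler flows in $L^\infty(0,T;L^2)$ is a classical problem, which Kato \cite{Kato} reduced to the vanishing of the dissipation in a thin layer. More can be said if the boundary shrinks together with the viscosity $\nu$. Iftimie, Lopes Filho and Nussenzveig Lopes \cite{ILN} obtained the limit outside one obstacle of size $\ep$, provided the local Reynolds number $\ep/\nu$ stays below a small constant. Lacave and Mazzucato \cite{LM} considered a lattice of about $d^{-1-\mu}$ obstacles at distance $d\ge\ep$, where $0\le\mu\le1$. They proved that, for a small constant $c$,
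\begin{equation}\label{eq:LM}
\frac{\ep}{d^{(1+\mu)/2}}\le c\,\nu
\quad\Longrightarrow\quad
\sup_{0\le t\le T}\|u-\uE\|_{L^2}\le C\frac{\sqrt\nu}{d^{(1+\mu)/2}} .
\end{equation}
To our knowledge, this has remained the best result in the plane.

In three dimensions, H\"ofer \cite{Hofer} identified an Euler, an Euler--Brinkman and a Darcy regime. His results were extended in part to random obstacles and to measure-valued limits in \cite{HH1,HH2}; see also \cite{HS} for variable density. All these works require a small local Reynolds number. H\"ofer points out a difficulty that is specific to the plane. There the Stokes resistance of an obstacle depends on the outer radius of the region in which it is computed, so that correctors cannot be truncated freely at an intermediate length.

Physics suggests the correct radius. By Lamb's formula \cite{Lamb}, a small cylinder in a stream of unit speed feels a drag of about $4\pi\nu/\log(\nu/\ep)$. The relevant radius is therefore the Oseen length $\nu$, unless the neighboring obstacles are closer. At fixed viscosity it is the particle distance \cite{Allaire}. We prove that Lamb's drag decides the vanishing viscosity limit.

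The paper is organized as follows. The rest of the introduction fixes the setting and states the results. Section~\ref{sec:prelim} contains elliptic estimates, the correctors and the convergence of the initial data. Section~\ref{sec:energy} gives the upper bound by an energy estimate. The main new argument is in Section~\ref{sec:mean}, where we show that the mean velocity changes little between the Oseen length and the particle distance. We deduce the lower bound in Section~\ref{sec:lower} and the critical limit in Section~\ref{sec:critical}.

We write $\|\cdot\|$ for the norm of $L^2(\R^2)$, and we set $x^\perp=(-x_2,x_1)$, $\nabla^\perp=(-\pa_2,\pa_1)$ and $a_\pm=\max\{\pm a,0\}$. We fix a smooth radial $\chi\ge0$ supported in $B(0,1)$ with $\int\chi=1$, and we put $\chi_w=w^{-2}\chi(\cdot/w)$ and $\av f_w=\chi_w*f$. Constants $c,C>0$ never depend on $\nu$ or on the size, number and positions of the obstacles.

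\subsection{The perforated domain}

As in \cite{LM}, $\K\subset[-1,1]^2$ is a connected, simply connected compact set with $C^{1,1}$ boundary, which contains a disc $B(0,c_0)$. The fluid occupies
\begin{equation}\label{eq:config}
\Omega=\R^2\setminus\bigcup_{i=1}^N(z_i+\ep\K),
\qquad |z_i-z_j|\ge2r\ \ (i\ne j),\qquad 2\ep\le r\le1 .
\end{equation}
The \emph{lattice} of \cite{LM} is the special case in which $r=\ep+d$, with $d\ge\ep$, and the centers are
\[
(\ep,\ep)+2r(j-1,k-1),\qquad 1\le j\le n_1=\Big[\frac{1+2d}{2r}\Big],\quad 1\le k\le n_2=[n_1^\mu].
\]
Then $N$ is comparable to $d^{-1-\mu}$. As $r\to0$, the lattice fills the square $[0,1]^2$ if $\mu=1$, and it collapses onto the segment $[0,1]\times\{0\}$ if $\mu<1$.

For $0<\nu\le1$, we define the truncated Oseen length, its logarithm and the total drag by
\begin{equation}\label{eq:kappa}
\ell=\min\{r,\max\{\nu,\ep\}\},\qquad \Lambda=1+\log\frac\ell\ep,\qquad \kappa=\frac{N\nu}{\Lambda}.
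\end{equation}

\subsection{Fluid equations and initial data}

Fix $T>0$ and $\omega_0\in C_c^\infty(\R^2)$, $\omega_0\not\equiv0$. Let $u_0$ be given by the Biot--Savart law, and let $\uE$ be the solution of the Euler equations in $\R^2$ with initial velocity $u_0$. We call a divergence-free field $V$ \emph{regular} if $V-u_0\in C^1([0,T];H^3(\R^2))$. It is classical \cite{MB} that $\uE$ is regular and that $|\uE|\le C\|\omega_0\|_{L^1\cap L^\infty}$ with an absolute constant.

The viscous flow solves
\begin{equation}\label{eq:NS}
\pa_tu+u\cdot\nabla u-\nu\Delta u+\nabla p=0,\quad \dive u=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\pa\Omega,
\end{equation}
and it is always extended by zero to $\R^2$. An initial velocity is \emph{admissible} if it vanishes on the obstacles, is divergence free in $\R^2$, and differs from $u_0$ by an element of $L^2$. For such data there is a unique solution with
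\[
u-u_0\in C([0,T];L^2)\cap L^2(0,T;H^1),
\]
and energy identities hold. This follows from the two-dimensional theory \cite[Ch.~III]{Temam}, after subtracting a smooth divergence-free field that vanishes near the obstacles and equals $u_0$ far away.

Let $u_0^\ep$ be the admissible field closest to $u_0$ in $L^2$. If $\omega_0$ is supported in $\Omega$, this is the initial velocity used in \cite{LM}; see Subsection~\ref{sec:initial}. We measure the error by
\[
\E=\sup_{0\le t\le T}\|u-\uE\|^2+\nu\int_0^T\|\nabla(u-\uE)\|^2\,dt .
\]

For the lower bound, the Euler flow has to pass through the lattice. We then assume that
\begin{equation}\label{eq:nondeg}
\begin{cases}
\uE\not\equiv0\text{ on }[0,T]\times[0,1]^2&\text{if }\mu=1,\\
\uE_2\not\equiv0\text{ on }[0,T]\times[0,1]\times\{0\}&\text{if }\mu<1 .
\end{cases}
\end{equation}
Some such condition is needed, because a radial vortex can vanish on a disc containing all the obstacles.

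\subsection{Main results}

\begin{theorem}\label{th:main}
Let $u$ be the solution of \eqref{eq:NS} with initial velocity $u_0^\ep$.

\textup{(a)} For every configuration \eqref{eq:config} and every $\nu\in(0,1]$,
\begin{equation}\label{eq:upper}
\E\le C\Big(\nu^2+\kappa\,\exp\big(A\|\omega_0\|_{L^1\cap L^\infty}\,\ep/\nu\big)\Big),
\end{equation}
where $A$ depends only on $\K$, and $C$ only on $\K$, $\omega_0$ and $T$.

\textup{(b)} For the lattice, under \eqref{eq:nondeg}, there are $c,r_0>0$, depending only on $\K$, $\omega_0$, $T$ and $\mu$, such that for $r\le r_0$ and every $\nu\in(0,1]$,
\begin{equation}\label{eq:lower}
\E\ge c\min\{1,\kappa\},\qquad \sup_{0\le t\le T}\|u-\uE\|\ge c\min\{1,\kappa\}-\nu .
\end{equation}

Consequently, for lattices with $\nu,r\to0$ and $\ep/\nu$ bounded, and under \eqref{eq:nondeg},
\[
u-\uE\to0\ \text{ in }L^\infty(0,T;L^2(\R^2))\quad\Longleftrightarrow\quad\kappa\to0 .
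\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\renewcommand{\labelenumi}{\roman{enumi})}
\item Part (a) contains \eqref{eq:LM}. It removes the factor $d^{-(1+\mu)/2}$ and the small constant from the hypothesis, and it replaces $\sqrt\nu$ by $\sqrt{\nu/\Lambda}$ in the rate, up to an additive term $\nu$. When $\ep/\nu$ and $\kappa$ are bounded, we obtain $c\kappa\le\E\le C(\kappa+\nu^2)$.
\item Let $d=\ep^\alpha$ and $\nu=\ep^\gamma$ with $0<\alpha,\gamma\le1$. The limit holds exactly when $\gamma>\alpha(1+\mu)$ or $\gamma=\alpha(1+\mu)<1$. Estimate \eqref{eq:LM} needs $\alpha(1+\mu)<\gamma\le1-\alpha(1+\mu)/2$. For the square, the range $\alpha<1/3$ becomes $\alpha<1/2$. For the line, $\alpha<2/3$ becomes $\alpha<1$.
\item A logarithmic gain in \eqref{eq:LM} was anticipated in \cite{LM}, with $|\log\ep|$ in place of $\Lambda$. That quantity does not give the threshold. If $\mu=1$ and $\ep=\nu=d^2$, then $N\nu/|\log\ep|\to0$, but $\kappa\to1/4$ and the limit fails.
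\item For one obstacle, the condition $\ep\le c\nu$ of \cite{ILN} is relaxed to $\ep\le c\nu|\log\nu|$. Part (b) has no restriction on $\ep/\nu$.
\end{enumerate}
\end{remark}

Our second result describes the threshold itself. We introduce the friction density
\[
b_N=\frac{4\pi\nu}{\Lambda}\sum_{i=1}^N\chi_{r/10}(\cdot-z_i).
\]

\begin{theorem}\label{th:critical}
Consider a sequence of configurations \eqref{eq:config} and viscosities such that $\nu,r\to0$, $\Lambda\to\infty$ and $\kappa$ is bounded. Assume that, for some bounded and compactly supported $b\ge0$,
\begin{equation}\label{eq:equi}
\sup\Big\{\Big|\int(b_N-b)f\,dx\Big|:\ \|f\|+\sqrt\nu\,\|\nabla f\|\le1\Big\}\to0 .
\end{equation}
Let $u$ have initial velocity $u_0^\ep$. Then, for every regular field $V$ and uniformly in $t\in[0,T]$,
\begin{multline}\label{eq:relative}
\tfrac12\|(u-V)(t)\|^2\le\tfrac12\|u_0-V(0)\|^2+\int_0^t\|\nabla V\|_{L^\infty}\|u-V\|^2\\
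-\int_0^t\!\!\int(\pa_tV+V\cdot\nabla V+bV)\cdot(u-V)+o(1).
\end{multline}
In particular, if $V$ is a regular solution of the Euler--Brinkman equations
\begin{equation}\label{eq:EB}
\pa_tV+V\cdot\nabla V+bV+\nabla P=0,\qquad \dive V=0,\qquad V(0)=u_0,
\end{equation}
then $u-V\to0$ in $L^\infty(0,T;L^2(\R^2))$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\renewcommand{\labelenumi}{\roman{enumi})}
\item Consider the square lattice with $\kappa\to\kappa_*>0$ and $\Lambda\to\infty$. Then $r^2/\nu\to0$, and Poincar\'e's inequality on each cell gives \eqref{eq:equi} with $b=4\pi\kappa_*\mathbf 1_{[0,1]^2}$. We do not claim that \eqref{eq:EB} has a regular solution for this discontinuous $b$. The conclusion is then \eqref{eq:relative}, an inequality of the type used by Lions \cite{Lions} to define dissipative solutions.
\item If $b\in C_c^\infty$, a regular solution exists for every $T$. Indeed, the vorticity equation $\pa_t\omega+V\cdot\nabla\omega=-b\omega-\nabla^\perp b\cdot V$ controls $\|\omega\|_{L^1\cap L^\infty}$, and the usual continuation argument \cite{MB} applies. Every such $b\ge0$ occurs. Take $\ep=\nu^2$, $r^2=c\nu/|\log\nu|$ and a grid of squares $S$ of side $\rho$, where $r\ll\rho\ll\sqrt\nu$. For $c$ small, each $S$ contains $[\frac{\Lambda}{4\pi\nu}\int_Sb]$ disjoint discs $B(z_i,r)$, and \eqref{eq:equi} again follows from Poincar\'e's inequality.
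\item For the critical square lattice with $\ep=r^a$, $a>2$, one has $\Lambda\sim(a-2)|\log r|$. The Stokes problem in a cell would give $(a-1)|\log r|$. Inertia therefore changes the friction coefficient, even though the local Reynolds number tends to zero.
\end{enumerate}
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic elliptic estimates}

We write $\bar f(s)$ for the mean of $f$ on the circle $\{|x|=s\}$.

\begin{lemma}\label{lem:basic}
Let $f\in H^1(B(0,\rho))$, $\Gamma=\|\nabla f\|_{L^2(B(0,\rho))}$ and $0<s\le\rho$. Then
\begin{equation}\label{eq:means}
|\av f_\rho(0)-\bar f(\rho)|\le C\Gamma,\qquad
|\av f_\rho(0)-\av f_s(0)|\le C\Big(1+\log\frac\rho s\Big)^{1/2}\Gamma .
\end{equation}
If $f=0$ on $\ep\K$ and $s\ge c_0\ep$, then
\begin{equation}\label{eq:circle}
\int_0^{2\pi}|f(s\cos\vartheta,s\sin\vartheta)|^2\,d\vartheta\le\Gamma^2\log\frac{s}{c_0\ep}.
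\end{equation}
If $f=0$ on $\ep\K$ and $\rho=2\ep$, then
\begin{equation}\label{eq:hardy}
\ep^{-1}\|f\|_{L^2(B(0,2\ep))}+\|f/\dist(\cdot,\ep\K)\|_{L^2(B(0,2\ep)\setminus\ep\K)}\le C\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
The first bound in \eqref{eq:means} and \eqref{eq:hardy} are the trace, Poincar\'e and Hardy inequalities after scaling. Integration along rays and the Cauchy--Schwarz inequality give \eqref{eq:circle}. They also give $|\bar f(\rho)-\bar f(s)|^2\le\Gamma^2\log(\rho/s)$, and hence the second bound in \eqref{eq:means}.
\end{proof}

For $f\in H^1_{\rm loc}(\R^2)$ with $\nabla f\in L^2$, we measure the oscillation around $x$ on the scales larger than $w$ by
\begin{equation}\label{eq:Q}
Q(x,w)=\int_{\R^2}\frac{|f(y)-\av f_w(x)|^2}{(w+|y-x|)^3}\,dy .
\end{equation}

\begin{lemma}\label{lem:Q}
\textup{(i)} If $D\ge w+|x-x'|$, then $|\av f_w(x)-\av f_D(x')|\le C\sqrt{D\,Q(x,w)}$.

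\textup{(ii)} Let $\mathfrak m$ be a measure on $\R^2\times(0,\infty)$ such that $\mathfrak m(B(x_0,D)\times(0,D])\le aD$ for all $x_0$ and $D$. Then $\int Q\,d\mathfrak m\le Ca\|\nabla f\|^2$.
\end{lemma}

\begin{proof}
Part (i) follows from the Cauchy--Schwarz inequality, since $w+|y-x|\le2D$ on $B(x',D)$.

For (ii), let $F(x,D)$ be the mean of $|\nabla f|$ on $B(x,D)$, and put $D_k=2^kw$ and $F_k=F(x,D_k)$. The Sobolev--Poincar\'e inequality for the embedding $W^{1,1}\subset L^2$ and a telescoping sum give
\[
D_k^{-1}\|f-\av f_w(x)\|_{L^2(B(x,D_k))}\le C\sum_{j=0}^kD_jF_j .
\]
By Young's inequality for convolutions,
\[
Q(x,w)\le C\sum_{k\ge0}\Big(\sum_{j=0}^k2^{(j-k)/2}D_j^{1/2}F_j\Big)^2\le C\sum_{j\ge0}D_jF_j^2\le C\int_w^\infty F(x,D)^2\,dD .
\]
Thus $\int Q\,d\mathfrak m\le C\int F^2\,d\tilde{\mathfrak m}$, where $\tilde{\mathfrak m}$ is the image of $\mathbf 1_{D\ge w}\,d\mathfrak m(x,w)\,dD$ under $(x,w,D)\mapsto(x,D)$. This measure satisfies $\tilde{\mathfrak m}(B(x_0,D)\times(0,D])\le aD^2$. Carleson's embedding theorem \cite[Ch.~II, \S2]{Stein} states that $\int F^2\,d\tilde{\mathfrak m}\le Ca\|\nabla f\|^2$ for every such measure.
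\end{proof}

\subsection{The corrector}

We truncate the stream function as in \cite{ILN}, but we normalize it separately at each obstacle. When $\Lambda$ is large, we use a capacitary cut-off that ends at the length $\ell$. Truncation below the particle distance was used in three dimensions in \cite{Hofer}. When $\Lambda$ is bounded, we use Hopf's cut-off \cite{Hopf}.

\begin{proposition}\label{prop:corr}
Let $V$ be regular, let $M>0$ be a bound for $|V|$, and set $\Theta=\exp(AM\ep/\nu)$, where $A$ is a suitable constant depending only on $\K$. There is a compactly supported, divergence-free field $h$, equal to $V$ near the obstacles, such that for $0\le t\le T$,
\begin{gather}
\|h\|^2+\|\pa_th\|^2+\nu^{-1}\big\||V-h||h|\big\|^2\le C\Theta\frac{\kappa}{\Lambda},\qquad \nu\|\nabla h\|^2\le C\Theta\kappa,\label{eq:h1}\\
\big\||W||h|\big\|\le\nu\min\{1/4,\,C\Lambda^{-1/2}\}\,\|\nabla W\| .\label{eq:h2}
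\end{gather}
Here $W$ is any field in $H^1(\R^2)$ that vanishes on the obstacles.

Moreover, if $\Lambda\ge\Lambda_0$, then $h=0$ on the circles $\{|x-z_i|=\ell\}$. If $W$ is also divergence free and $\overline W_i$ is its mean on the $i$-th circle, then
\begin{equation}\label{eq:h3}
\Big|\int\nabla h:\nabla W+\frac{4\pi}{\Lambda}\sum_iV(z_i)\cdot\overline W_i\Big|\le\frac C\Lambda\sum_i\|\nabla W\|_{L^2(B(z_i,r))}.
\end{equation}
The constants $C$ and $\Lambda_0$ depend only on $V$, $M$ and $\K$.
\end{proposition}

\begin{proof}
Write $V=\nabla^\perp\psi_i$ with $\psi_i(t,z_i)=0$. We set $h=\sum h_i$, where $h_i=\nabla^\perp(\zeta(\cdot-z_i)\psi_i)$ and $\zeta$ is a cut-off that equals $1$ near $\ep\K$ and vanishes outside $B(0,r)$. The fields $h_i$ live in disjoint discs, so we estimate one of them and take $z_i=0$. Note that $|\psi_i|\le M|x|$ and $|\pa_t\psi_i|\le C|x|$.

\emph{The case $\Lambda\ge\Lambda_0$}, where $\Lambda_0\ge5$. Here $\ell>\ep$, hence $\ell\le\nu$. Choose a smooth nondecreasing function $Z$ with
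\begin{gather*}
Z=0\text{ on }(-\infty,0],\qquad Z=1\text{ on }[\Lambda-2,\infty),\\
Z'=1/\Lambda\text{ on }[1,\Lambda-3],\qquad Z'+|Z''|\le C/\Lambda,
\end{gather*}
and let $\zeta(x)=Z(\log(\ell/|x|))$. Then $h_i=0$ for $|x|\ge\ell$ and $|h_i|\le C$. For $|x|<\ell$,
\[
|h_i|+|\pa_th_i|\le\frac C\Lambda\Big(1+\log\frac\ell{|x|}\Big),\qquad
|\nabla h_i|\le C\zeta+\frac{C}{\Lambda|x|}\mathbf 1_{|x|\ge\ep}.
\]
Hence $\|h_i\|+\|\pa_th_i\|\le C\ell/\Lambda\le C\nu/\Lambda$ and $\|\nabla h_i\|^2\le C/\Lambda$. This gives \eqref{eq:h1}. By \eqref{eq:circle},
\[
\big\||W||h_i|\big\|^2\le C\Lambda\,\frac{\ell^2}{\Lambda^2}\,\|\nabla W\|_{L^2(B(0,\ell))}^2 ,
\]
which gives \eqref{eq:h2} once $\Lambda_0$ is large.

To prove \eqref{eq:h3}, write $\psi_i=V(0)\cdot x^\perp+O(|x|^2)$. The linear part contributes $(Z''-2Z')\,V(0)\cdot x^\perp/|x|^2$ to $\curl h_i=\Delta(\zeta\psi_i)$. The remainder contributes a function of $L^2$ norm at most $C\ell/\Lambda$. We have $Z''-2Z'=-2/\Lambda$ on $\{c_0\ep<|x|<\ell\}$, except on two annuli of bounded logarithmic width. Therefore
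\[
\Big\|\curl h_i+\frac2\Lambda\,\frac{V(0)\cdot x^\perp}{|x|^2}\,\mathbf 1_{c_0\ep<|x|<\ell}\Big\|\le\frac C\Lambda .
\]
For divergence-free $W$ we have $\int\nabla h_i:\nabla W=\int\curl h_i\,\curl W$. Integrating $\Delta W=\nabla^\perp\curl W$ over discs gives the classical identity \cite{GW}
\[
\overline W(\ell)-\overline W(c_0\ep)=\frac1{2\pi}\int_{c_0\ep<|x|<\ell}\frac{x^\perp}{|x|^2}\curl W\,dx .
\]
Since $\overline W(c_0\ep)=0$, estimate \eqref{eq:h3} follows.

\emph{The case $\Lambda<\Lambda_0$.} Let $\varrho$ be a regularized distance to $\K$, so that $\varrho$ is comparable to $\dist(\cdot,\K)$ and $|\nabla^k\varrho|\le C\varrho^{1-k}$ for $k=1,2$. Let $\phi$ increase smoothly from $0$ on $(-\infty,0]$ to $1$ on $[1,\infty)$. For $0<\theta\le1$, set
\[
\zeta(x)=\phi\Big(\theta\log\frac{c}{\varrho(x/\ep)}\Big),
\]
extended by $1$ on $\ep\K$, with $c$ so small that $\zeta$ is supported in $B(0,2\ep)$. Then
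\[
\zeta+\ep|\nabla\zeta|\le\frac{C\theta\ep}{\dist(x,\ep\K)},\qquad \ep|\nabla\zeta|+\ep^2|\nabla^2\zeta|\le Ce^{2/\theta}.
\]
By \eqref{eq:hardy}, $\||W||h|\|\le C_\K M\theta\ep\|\nabla W\|$. We obtain \eqref{eq:h2} by choosing $\theta=\min\{1,\nu/(4C_\K M\ep)\}$.

Next, $|h|+|\pa_th|+\ep|\nabla h|\le Ce^{2/\theta}$, and $h$ is supported in a set of area at most $CN\ep^2$. Both left-hand sides in \eqref{eq:h1} are thus at most $Ce^{8/\theta}N\nu(1+\ep/\nu)^2$. This proves \eqref{eq:h1}, because $1/\theta\le1+4C_\K M\ep/\nu$ and $\Lambda<\Lambda_0$.
\end{proof}

\subsection{Convergence of the initial velocity}\label{sec:initial}

By minimality, $u_0^\ep-u_0$ is a gradient in $\Omega$. So $u_0^\ep$ has the same vorticity in $\Omega$ as $u_0$, and the same circulations. These vanish if $\omega_0$ is supported in $\Omega$, and $u_0^\ep$ is then the field of \cite{LM}.

Apply the construction of $h$ to $V=u_0$, with a standard cut-off at scale $\ep$. The field $u_0-h$ is admissible, and $h$ is bounded. Since $\Lambda\le\ell/\ep\le1+\nu/\ep$, we obtain
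\begin{equation}\label{eq:data}
\|u_0^\ep-u_0\|^2\le\|h\|^2\le CN\ep^2\le C\kappa\,\ep\,(1+\ep/\nu).
\end{equation}

\section{Energy estimate}\label{sec:energy}

Part (a) of Theorem~\ref{th:main} follows from \eqref{eq:data} and the next stability result.

\begin{theorem}\label{th:stab}
For every configuration \eqref{eq:config} and every admissible initial velocity,
\[
\E\le C\Big(\|u(0)-u_0\|^2+\nu^2+\kappa\exp\big(A\|\omega_0\|_{L^1\cap L^\infty}\,\ep/\nu\big)\Big).
\]
\end{theorem}

\begin{proof}
We first work with any regular field $V$ and its corrector $h$. Put
\[
\mathcal R=\pa_tV+V\cdot\nabla V,\qquad W=u-V+h .
\]
The field $W$ is divergence free and vanishes on the obstacles. We test \eqref{eq:NS} with $W$ and use $\int W\cdot(u\cdot\nabla)h=-\int h\cdot(u\cdot\nabla)W$. This gives
\begin{multline}\label{eq:identity}
\frac12\frac d{dt}\|W\|^2+\nu\|\nabla W\|^2\\
=-\int W\cdot(W\cdot\nabla)V-\int\mathcal R\cdot W+\nu\int\nabla h:\nabla W+\mathcal I,
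\end{multline}
where
\[
\mathcal I=\int W\cdot(\pa_th+h\cdot\nabla V+\nu\Delta V)-\int h\cdot\big((W+V-h)\cdot\nabla\big)W .
\]
By \eqref{eq:h1} and \eqref{eq:h2},
\begin{multline}\label{eq:I}
|\mathcal I|\le C\nu\|W\|+C\Big(\frac{\Theta\kappa}{\Lambda}\Big)^{1/2}\big(\|W\|+\sqrt\nu\|\nabla W\|\big)\\
+\min\{1/4,C\Lambda^{-1/2}\}\,\nu\|\nabla W\|^2 .
\end{multline}
Also $\nu|\int\nabla h:\nabla W|\le\frac\nu8\|\nabla W\|^2+C\Theta\kappa$. Young's inequality now yields
\begin{equation}\label{eq:gronwall}
\frac d{dt}\|W\|^2+\nu\|\nabla W\|^2\le C\|W\|^2+C(\nu^2+\Theta\kappa)-2\int\mathcal R\cdot W .
\end{equation}

For $V=\uE$, the field $\mathcal R$ is a gradient in $L^2$, and the last term vanishes. We take for $M$ an absolute multiple of $\|\omega_0\|_{L^1\cap L^\infty}$ and rename $A$. Gr\"onwall's lemma bounds $W$, and \eqref{eq:h1} transfers the bound to $u-\uE=W-h$.
\end{proof}

\section{Mean velocities near an obstacle}\label{sec:mean}

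For each obstacle, define
\[
U_i=\av u_{r/10}(z_i),\qquad m_i=\av u_\ell(z_i),\qquad G_i=\|\nabla u\|_{L^2(B(z_i,r))}.
\]
By \eqref{eq:means}, $|U_i-m_i|\le C(1+\log(r/\ell))^{1/2}G_i$, and this cannot be improved for general fields. For solutions of \eqref{eq:NS}, the logarithm can be removed in the following averaged sense.

\begin{proposition}\label{prop:mean}
For each $\delta\in(0,1]$ there is $C_\delta$, depending only on $\delta$ and $\K$, such that for every interval $J\subset[0,T]$, every unit vector $\xi$ and every $i$,
\[
\int_J\xi\cdot U_i\le\int_J(\xi\cdot m_i)_++\delta\Big(|J|+r+\int_J|m_i|\Big)+C_\delta\Big(|J|\int_JG_i^2\Big)^{1/2}.
\]
\end{proposition}

For steady flows, a stronger estimate of this kind is due to Guillod, Korobkov and Ren \cite{GKR,KR}. Their proof uses the level sets of the Bernoulli pressure, a tool that we do not have in the time-dependent case.

We instead release a small disc at the obstacle, move its center with the mean velocity on the disc, and let its radius grow. When the disc reaches the size of the cell, its velocity agrees with the mean flow. The equation shows that a change of velocity has a cost that is essentially quadratic in $\nabla u$. Discs released at different times are spread along a curve, so that by Lemma~\ref{lem:Q} the costs add up to the Dirichlet integral. Trajectories of a mollified velocity were used in regularity theory by Vasseur \cite{Vasseur} and Yang \cite{Yang}.

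\subsection{The estimate at unit scale}

We allow a viscosity of either sign, so that time can be reversed.

\begin{lemma}\label{lem:unit}
Let $0<\ep\le\ell\le1$ and $|\nu|\le\ell$, and write $B=B(0,10)$. Let $u\in C([0,2];L^2(B))\cap L^2(0,2;H^1(B))$ be divergence free and vanish on $\ep\K$. Assume that
\begin{equation}\label{eq:weak}
\frac d{dt}\int u\cdot\Xi=\int u\cdot(\pa_t\Xi+u\cdot\nabla\Xi)-\nu\int\nabla u:\nabla\Xi
\end{equation}
for all divergence-free fields $\Xi$ that are $C^1$ in time with values in $C_c^\infty(B\setminus\ep\K)$. Put
\[
U=\av u_1(0),\qquad G=\|\nabla u\|_{L^2(B)},\qquad \eta=\int_0^2G^2\,dt,
\]
and assume that $|\int_s^tU|\le1$ for all $s,t\in[0,2]$. Then, for every unit vector $\xi$ and every $\delta\in(0,1]$,
\[
\int_0^1\xi\cdot U\le\int_0^1\big(\xi\cdot\av u_\ell(0)\big)_++2\delta+\frac{C}{\delta}\sqrt\eta,
\]
where $C$ depends only on $\K$.
\end{lemma}

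\begin{proof}
The left-hand side is at most $1$, so we may assume that $\eta$ is smaller than a constant depending on $\K$. We extend $u(t)$ to $\R^2$ by subtracting its mean, reflecting, cutting off and adding back the mean. The extension is continuous in time with values in $L^2_{\rm loc}$, it is constant in $x$ outside a fixed disc, and its gradient has $L^2$ norm at most $CG$. Let $Q(x,w,t)$ be the quantity \eqref{eq:Q} for this extension. Below, $|x|\le5$, $\ell\le w\le1$ and $R=w+|x|$.

\emph{Step 1: test fields.} Let $\gamma$ be the radial function supported in the unit disc with $\nabla\gamma=y\chi(y)$. Then $\pa_D\chi_D(y)=-D^{-3}(\Delta\gamma)(y/D)$. For a unit vector $a$, set
\[
\Psi=a\Delta\gamma-\nabla(a\cdot\nabla\gamma),\qquad
\Phi_{x,w}(y)=\int_w^1\Psi\Big(\frac{y-x}{D}\Big)\frac{dD}{D^3}.
\]
The field $\Phi=\Phi_{x,w}$ is divergence free and vanishes outside $B(x,1)$. Since $\dive u=0$,
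\[
\int u\cdot\Phi=a\cdot\big(\av u_w(x)-\av u_1(x)\big).
\]
Only the scales $D\ge\max\{w,|y-x|\}$ contribute to $\Phi(y)$. Hence, for $k\le2$,
\begin{equation}\label{eq:Phi}
|\nabla^k\Phi|\le C(w+|y-x|)^{-2-k},\qquad |\pa_w\Phi|\le C(w+|y-x|)^{-3}.
\end{equation}

To remove the obstacle from the support, fix $\zeta\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,3/2)$. For a field $\nabla^\perp\varphi$ with $\varphi(0)=0$, put $\Pi\nabla^\perp\varphi=\nabla^\perp(\zeta(\cdot/\ep)\varphi)$. On $B(0,2\ep)$ we have $w+|y-x|\ge R/3$, so that
\begin{equation}\label{eq:Pi}
|\Pi\Phi|+\ep|\nabla\Pi\Phi|\le CR^{-2},\qquad |\Pi\pa_{x_j}\Phi|+|\Pi\pa_w\Phi|\le CR^{-3}.
\end{equation}
Define the continuous vector function $v(x,w,t)$ by $a\cdot v=\int u\cdot(\Phi-\Pi\Phi)$. Then $v(x,1,t)=0$. By \eqref{eq:hardy}, $\|u\|_{L^1(B(0,2\ep))}\le C\ep^2G$, and by Poincar\'e's inequality, $|\av u_1(x)-U|\le CG$. Thus there is a constant $C_1$ such that
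\begin{equation}\label{eq:v}
\big|\av u_w(x)-U-v(x,w,t)\big|\le C_1G .
\end{equation}

\emph{Step 2: release times.} For $0\le t\le1$, let
\[
g(t)=\int_0^t(\xi\cdot U-2\delta-C_1G),\qquad \sigma(t)=\max_{[0,t]}g,\qquad S=\{\sigma=g\}.
\]
The function $\sigma$ is nondecreasing and absolutely continuous. Moreover, $\sigma(0)=0$, $\sigma(1)\le1$, and $\sigma'=g'\mathbf 1_S$ almost everywhere. Let
\[
S_*=\{s\in S:\ |v(0,\ell,s)|\ge\delta\}.
\]
On $S\setminus S_*$, \eqref{eq:v} gives $g'\le\xi\cdot\av u_\ell(0)$. Since $g(1)\le\sigma(1)$,
\[
\int_0^1\xi\cdot U\le2\delta+C_1\sqrt\eta+\int_0^1\big(\xi\cdot\av u_\ell(0)\big)_++\int_{S_*}d\sigma .
\]
It remains to prove that
\begin{equation}\label{eq:goal}
\delta\int_{S_*}d\sigma\le C\sqrt\eta .
\end{equation}

\emph{Step 3: moving discs.} For $s\in S_*$, let $w_s\in[\ell,1)$ be the smallest radius with $|v(0,w_s,s)|=\delta$. For $t\ge s$, solve
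\begin{equation}\label{eq:ode}
\dot X=\av u_w(X),\qquad \frac d{dt}\sqrt w=\sqrt{Q(X,w,t)}+1+|\nu|w^{-3/2},
\end{equation}
with $X(s)=0$ and $w(s)=w_s$. The right-hand sides are continuous, and locally Lipschitz in $(X,w)$. We stop at the first time $\tau_s$ at which
\[
|v(X,w,t)-v(0,w_s,s)|=\delta .
\]
Up to that time $|v|\le2\delta$, so that by \eqref{eq:v},
\begin{equation}\label{eq:speed}
|\dot X-U|\le2\delta+C_1G .
\end{equation}
The radius would reach $1$ within one unit of time, and $v=0$ when $w=1$. Before that, \eqref{eq:speed} gives $|X|\le3+C_1\sqrt\eta\le4$. Hence $\tau_s$ is well defined, $\tau_s\le s+1$, and $w\le1$ on $[s,\tau_s]$. All these objects are Borel functions of $s$.

\emph{Step 4: the cost of one disc.} Along a trajectory, $\Phi=\Phi_{X(t),w(t)}$ satisfies $\pa_t\Phi=-\dot X\cdot\nabla\Phi+\dot w\,\pa_w\Phi$. Taking $\Xi=\Phi-\Pi\Phi$ in \eqref{eq:weak}, we find that $a\cdot\frac d{dt}v(X,w,t)=\mathcal J_1+\mathcal J_2$, where
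\begin{align*}
\mathcal J_1&=\int(u-\dot X)\cdot\Big[\big((u-\dot X)\cdot\nabla\big)\Phi+\dot w\,\pa_w\Phi+\nu\Delta\Phi\Big],\\
\mathcal J_2&=-\int u\cdot\big(\Pi\pa_t\Phi+u\cdot\nabla\Pi\Phi\big)+\nu\int\nabla u:\nabla\Pi\Phi .
\end{align*}
In $\mathcal J_1$ we could subtract the constant $\dot X$ because the bracket has integral zero. By \eqref{eq:Phi}, the Cauchy--Schwarz inequality and \eqref{eq:ode},
\[
|\mathcal J_1|\le CQ+C\sqrt Q\,\big(\dot w\,w^{-1/2}+|\nu|w^{-3/2}\big)\le CQ+C\sqrt Q\,\big(1+|\nu|w^{-3/2}\big).
\]

Now let $R=w+|X|$. Since $u=0$ on $B(0,c_0\ep)$, \eqref{eq:means} gives $|\av u_R(0)|\le CGR/\ep$. With Lemma~\ref{lem:Q}(i), \eqref{eq:ode} and $|\nu|\le w$, we get
\[
|\dot X|+\dot w\le C\big(GR/\ep+\sqrt{RQ}+1\big).
\]
We now use \eqref{eq:hardy}, \eqref{eq:Pi} and $\ep,|\nu|\le\ell\le R$:
\[
|\mathcal J_2|\le C\frac{\ep^2G}{R^3}\big(|\dot X|+\dot w\big)+C\frac{\ep G^2+|\nu|G}{R^2}
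\le CQ+C\frac{\ell}{R^2}(G+G^2).
\]
Finally, \eqref{eq:ode} implies
\[
\int_s^{\tau_s}\nu^2w^{-3}\,dt\le|\nu|\int_{\sqrt\ell}^\infty\rho^{-3}\,d\rho\le\frac12 .
\]
Since $v$ changes by $\delta$ on $[s,\tau_s]$, we conclude that
\begin{equation}\label{eq:cost}
\delta\le C\int_s^{\tau_s}\Big(Q+\frac\ell{R^2}(G+G^2)\Big)dt+C\Big(\int_s^{\tau_s}Q\,dt\Big)^{1/2}.
\end{equation}

\emph{Step 5: the discs do not cluster.} Fix $t\in[0,2]$. Restrict $d\sigma$ to the set $\{s\in S_*:s\le t\le\tau_s\}$, and let $\mathfrak m_t$ be its image under the map that sends $s$ to the value $(X(t),w(t))$ of the corresponding trajectory. We claim that
\begin{equation}\label{eq:frostman}
\mathfrak m_t\big(B(x_0,D)\times(0,D]\big)\le CD\qquad\text{for all }x_0,\ D .
\end{equation}

Let $(X,w)$ and $(\tilde X,\tilde w)$ be released at times $s<\tilde s$, and suppose that both lie in this box at time $t$. On $[\tilde s,t]$, put $L=w+\tilde w+|X-\tilde X|$. We compare both velocities with $\av u_L(X)$ by Lemma~\ref{lem:Q}(i). Since the radii increase,
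\[
\dot L\ge-|\dot X-\dot{\tilde X}|\ge-C\sqrt L\,\Big(\sqrt Q+\sqrt{\tilde Q}\Big)\ge-C\sqrt L\,\frac d{dt}\big(\sqrt w+\sqrt{\tilde w}\big).
\]
Therefore
\[
\sqrt{L(\tilde s)}\le\sqrt{L(t)}+C\big(\sqrt{w(t)}+\sqrt{\tilde w(t)}\big)\le C\sqrt D .
\]
On the other hand, $\tilde X(\tilde s)=0$. By \eqref{eq:speed}, and because $s,\tilde s\in S$,
\[
L(\tilde s)\ge\xi\cdot X(\tilde s)\ge g(\tilde s)-g(s)=\sigma(\tilde s)-\sigma(s).
\]
So the continuous function $\sigma$ varies by at most $CD$ over the release times in question. This proves \eqref{eq:frostman}.

\emph{Step 6: summation.} By \eqref{eq:frostman} and Lemma~\ref{lem:Q}(ii), $\int Q\,d\mathfrak m_t\le CG(t)^2$. Since $R\ge\ell$, a dyadic decomposition and \eqref{eq:frostman} also give $\int\ell R^{-2}\,d\mathfrak m_t\le C$. We integrate \eqref{eq:cost} over $S_*$ against $d\sigma$, which has mass at most $1$. By Fubini's theorem and the Cauchy--Schwarz inequality,
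\[
\delta\int_{S_*}d\sigma\le C\int_0^2(G+G^2)\,dt+C\sqrt\eta\le C\sqrt\eta .
\]
This is \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:mean}}

We drop the index $i$ and put $\lambda=r/10$. If $\ell>\lambda$, then $|U-m|\le CG$ by \eqref{eq:means}, and the result follows. So let $\ell\le\lambda$, in which case $\ell\ge\nu$.

Let $I=[t_0,t_0+2\tau]$ be an interval such that $\tau\le\lambda$ and $|\int_{t_0}^tU|\le\lambda/2$ for all $t\in I$. The field
\[
\hat u(t,x)=\frac\tau\lambda\,u(t_0+\tau t,z_i+\lambda x)
\]
has viscosity $\nu\tau/\lambda^2\le\ell/\lambda$. It satisfies the hypotheses of Lemma~\ref{lem:unit}, with the lengths $\ep/\lambda$ and $\ell/\lambda$, and with $\eta=\tau\lambda^{-2}\int_IG^2$. So does $-\hat u(2-t,x)$, with the opposite viscosity. We apply the lemma to the first field with $\xi$, and to the second with $-\xi$. Adding the results gives
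\begin{equation}\label{eq:interval}
\int_I\xi\cdot U\le\int_I(\xi\cdot m)_++4\delta\lambda+\frac C\delta\Big(|I|\int_IG^2\Big)^{1/2}.
\end{equation}

Divide $J$, from left to right, into maximal intervals $I_1,\dots,I_n$ of this kind. Their number is finite because $U$ is bounded. For $k<n$, either $|I_k|=2\lambda$ or $|\int_{I_k}U|=\lambda/2$. In the second case, we use \eqref{eq:interval} with $\delta=1/16$ and with $\xi$ pointing along $\int_{I_k}U$:
\[
\frac\lambda4\le\int_{I_k}|m|+C\Big(|I_k|\int_{I_k}G^2\Big)^{1/2}.
\]
By the Cauchy--Schwarz inequality,
\[
n\lambda\le r+|J|+4\int_J|m|+C\Big(|J|\int_JG^2\Big)^{1/2}.
\]
We conclude by summing \eqref{eq:interval} over the $I_k$, with $\delta/16$ in place of $\delta$. \qed

\section{The lower bound}\label{sec:lower}

We prove part (b) of Theorem~\ref{th:main}. The argument applies to any admissible initial velocity. Let
\[
Y=u-\uE,\qquad \mathcal C_i=z_i+(-r,r)^2,\qquad \Gamma_i=\|\nabla Y\|_{L^2(\mathcal C_i)}.
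\]

\emph{Small dissipation forces a small mean flow.} We have $\|\nabla u\|_{L^2(\mathcal C_i)}\le\Gamma_i+Cr$. Applying \eqref{eq:means} to $Y$, with $\rho=\ell$ and $s=c_0\ep$, gives $|m_i|\le C\sqrt\Lambda\,\Gamma_i+Cr$. Moreover,
\[
\frac\Lambda N\sum_i\int_0^T\Gamma_i^2\le\frac\E\kappa .
\]
We use Proposition~\ref{prop:mean} with $\xi$ pointing along $\int_JU_i$, and we average over $i$. For every interval $J\subset[0,T]$ and every $\delta\in(0,1]$,
\begin{equation}\label{eq:small}
\frac1N\sum_i\Big(\Big|\int_JU_i\Big|+\int_J\|\nabla u\|_{L^2(\mathcal C_i)}\Big)\le C\delta+C_\delta\big(r+\sqrt{\E/\kappa}\big).
\end{equation}

\emph{The flux through the lattice is not small.} If $\mu=1$, the two coordinates play the same role, so we may assume that the nonvanishing component in \eqref{eq:nondeg} is $\uE_2$. We may also take it to be positive, the other sign being identical. Choose $\beta>0$ and open intervals $J\subset[0,T]$, $I_1\Subset(0,1)$ and $I_2$ such that $\uE_2\ge2\beta$ on $J\times I_1\times I_2$. We take $I_2\subset(0,1)$ if $\mu=1$, and $I_2\ni0$ if $\mu<1$.

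Let $\varphi\in C_c^\infty(I_1)$ be nonnegative with integral $1$. Since $\dive Y=0$, for every $y$,
\[
\Big|\int Y_2(x_1,y)\varphi(x_1)\,dx_1\Big|=\Big|\int_{x_2>y}Y\cdot\nabla\big(\varphi(x_1)(1+y-x_2)_+\big)\,dx\Big|\le C\|Y\| .
\]
So there is $c_1>0$ such that, if $\E\le c_1$, then
\[
\int u_2(t,x_1,y)\varphi(x_1)\,dx_1\ge\beta\qquad\text{for almost every }(t,y)\in J\times I_2 .
\]
For small $r$, at least $cn_2$ rows of cells lie in $\R\times I_2$, and each row spans $I_1$. We integrate over these rows and over $J$, and we use Poincar\'e's inequality on each cell:
\[
c\,n_2r\le\sum_i\Big|\int_J\int_{\mathcal C_i}u_2\varphi\Big|\le Cr^2\sum_i\Big(\Big|\int_JU_i\Big|+\int_J\|\nabla u\|_{L^2(\mathcal C_i)}\Big).
\]
Since $Nr^2\le n_2r$, the left-hand side of \eqref{eq:small} is bounded below by a positive constant. Choosing first $\delta$ and then $r_0$ small, we obtain $\E\ge c\kappa$ whenever $\E\le c_1$. This is the first inequality in \eqref{eq:lower}.

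\emph{The error in $L^2$.} We adapt the elementary half of Kato's criterion \cite{Kato}. Let $u^S$ be a radial steady Euler flow whose vorticity is smooth, is compactly supported outside $B(0,5)$, and has the same integral as $\omega_0$. It is regular, and it vanishes on a disc containing the obstacles. Identity \eqref{eq:identity} holds with $V=u^S$ and $h=0$. For $W=u-u^S$, it reads
\begin{equation}\label{eq:steady}
\frac12\frac d{dt}\|W\|^2+\nu\|\nabla W\|^2=-\int W\cdot(W\cdot\nabla)u^S+\nu\int W\cdot\Delta u^S .
\end{equation}
The field $\uE-u^S$ satisfies the same identity with $\nu=0$.

Put $e_*=\sup_t\|Y\|$. We may assume that $e_*\le1$. Subtracting the two identities and integrating in time gives $\nu\int_0^T\|\nabla W\|^2\le C(e_*+\nu)$. Hence $\E\le C(e_*+\nu)$, and the second inequality in \eqref{eq:lower} follows from the first. \qed

\begin{remark}
Let $\mu=1$, $r\to0$ and $\kappa\to\infty$, with initial velocity $u_0^\ep$. By \eqref{eq:steady} and Gr\"onwall's lemma, $\E$ is bounded. Then \eqref{eq:small} and Poincar\'e's inequality on each cell show that $u\rightharpoonup0$ in $L^2((0,T)\times[0,1]^2)$. Above the threshold, the square is therefore impermeable.
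\end{remark}

\section{The critical regime}\label{sec:critical}

We prove Theorem~\ref{th:critical}. Let $V$ be regular, and let $h$, $W$ and $\mathcal R$ be as in Section~\ref{sec:energy}. Since $\Lambda\to\infty$, we have $\ep/\nu\to0$, so $\Theta$ is bounded. By \eqref{eq:data} and \eqref{eq:h1},
\[
\|u_0^\ep-u_0\|\to0,\qquad \sup_t\|h\|\to0 .
\]
By \eqref{eq:gronwall} and \eqref{eq:h1}, the quantities $\sup_t\|W\|$ and $\nu\int_0^T(\|\nabla W\|^2+\|\nabla u\|^2)$ are bounded. Then \eqref{eq:I} gives $\int_0^T|\mathcal I|\to0$. In view of \eqref{eq:identity}, it suffices to prove that
\begin{equation}\label{eq:F}
\mathcal F(t):=\int_0^t\!\!\int\big(bV\cdot W+\nu\nabla h:\nabla W\big)\le\nu\int_0^t\|\nabla W\|^2+o(1).
\end{equation}
Here and below, $o(1)$ is uniform in $t$.

Put $q=4\pi\nu/\Lambda$, $V_i=V(t,z_i)$ and $\Gamma_i=\|\nabla W\|_{L^2(B(z_i,r))}$. Then $qN$ is bounded, and
\[
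q\sum_i\int_0^T(G_i^2+\Gamma_i^2)\le\frac C\Lambda .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:negl}
q\sum_i\Big(\int_0^T(G_i+\Gamma_i+r)^2\Big)^{1/2}\to0 .
\end{equation}
We also have
\begin{equation}\label{eq:bounded}
q\sum_i\int_0^T|m_i|\le C,\qquad q\sum_i\int_0^T|U_i|\le\int_0^T\!\!\int b_N|u|\le C .
\end{equation}
The first bound follows from $|m_i|\le C\sqrt\Lambda\,G_i$. The second follows from \eqref{eq:equi} with $f=|u-V|$, together with $\int b_N=qN$.

We next compute $\mathcal F$. Since $h=0$ on the circles $\{|x-z_i|=\ell\}$, \eqref{eq:means} gives
\begin{equation}\label{eq:Wbar}
|\overline W_i-(m_i-V_i)|\le C(G_i+r).
\end{equation}
By \eqref{eq:h3} and \eqref{eq:negl},
\[
\nu\int_0^t\!\!\int\nabla h:\nabla W=-q\sum_i\int_0^tV_i\cdot(m_i-V_i)+o(1).
\]
By \eqref{eq:equi} with $f=V\cdot(u-V)$, and by \eqref{eq:bounded},
\[
\int_0^t\!\!\int bV\cdot W=\int_0^t\!\!\int b_NV\cdot(u-V)+o(1)=q\sum_i\int_0^tV_i\cdot(U_i-V_i)+o(1).
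\]
Consequently,
\[
\mathcal F(t)=q\sum_i\int_0^tV_i\cdot(U_i-m_i)+o(1).
\]

Divide $[0,t]$ into $n$ equal intervals. On each of them, we freeze $V_i$ at the left endpoint and apply Proposition~\ref{prop:mean} in its direction. By \eqref{eq:bounded}, freezing and unfreezing cost at most $C/n$ in total. Using \eqref{eq:negl} and \eqref{eq:bounded} for the remainders, we get
\[
\mathcal F(t)\le q\sum_i\int_0^t(V_i\cdot m_i)_-+\frac Cn+C\delta(1+nr)+o(1)
\]
for each fixed $n$ and $\delta$. Since $n$ and $\delta$ are arbitrary, the two middle terms can be absorbed into $o(1)$.

Finally, by \eqref{eq:Wbar} and \eqref{eq:circle},
\begin{align*}
(V_i\cdot m_i)_-\le\frac14|m_i-V_i|^2&\le\frac13|\overline W_i|^2+C(G_i+r)^2\\
&\le\frac{\Lambda+C}{6\pi}\,\Gamma_i^2+C(G_i+r)^2 .
\end{align*}
For large $\Lambda$, we have $q(\Lambda+C)/(6\pi)\le\nu$. Since $q\sum_i\int_0^T(G_i+r)^2\to0$, this proves \eqref{eq:F}, and hence \eqref{eq:relative}.

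If $V$ solves \eqref{eq:EB}, the last integral in \eqref{eq:relative} vanishes, and Gr\"onwall's lemma gives the convergence. \qed

\begin{remark}
Two questions are not settled here.

First, if $\ep/\nu\to\infty$, Theorem~\ref{th:main} shows that $N\nu\to0$ is necessary and that $N\nu\exp(C\ep/\nu)\to0$ is sufficient. A bluff body is expected to feel a drag of order $\ep$ in this regime, which suggests that $N\ep\to0$ should suffice. We have not been able to prove or disprove this, even for one obstacle. The exponential comes from Hopf's cut-off, and it enters only through Proposition~\ref{prop:corr}.

Second, for bounded $\ep/\nu$ and $\kappa\to0$, we have determined the size of $\E$, which includes the dissipation. For the $L^2$ error alone, we only obtain
\[
c\kappa-\nu\le\sup_{0\le t\le T}\|u-\uE\|\le C(\sqrt\kappa+\nu).
\]
\end{remark}

\end{document}
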